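\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist{nosep,topsep=1ex}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\parts}{\mathrm{parts}}
\newcommand{\word}{\mathrm{word}}
\newcommand{\heavy}{\mathrm{heavy}}
\newcommand{\light}{\mathrm{light}}
\newcommand{\zero}{\mathtt{0}}

\title{The Optimal Time--Space Trade-Off for Random Access\\ to 2D Compressed Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
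\maketitle

\begin{abstract}
De and Kempa showed that a 2D string with $N$ cells and a grammar of size $g$ admits random access in $\bigO(\log N/\log\log N)$ time and $\bigO(g\log^{2+\epsilon}N)$ space. Boneh, Gabory, Gawrychowski, and G\'orkiewicz reduced the space to $\bigO(g\log^{\epsilon}N)$. We show that the cost of a query is governed by the \emph{compression ratio} $K=\max\{1,N/(g\log_\sigma N)\}$, where $\sigma$ is the alphabet size:
\begin{itemize}
\item For every $\tau\ge2$, there is a data structure with $\bigO(g\tau)$ space and $\bigO(1+\log_\tau K)$ query time. Such a bound was known only in one dimension. Ours holds in every fixed dimension, and the grammar may use run-length rules, holes, and non-rectangular pieces.
\item This time is optimal for deterministic data structures, for every shape of the string. For run-length grammars with $g\ge\log N$, the bounds match for all $\tau$. For ordinary grammars with $g\ge\log^2N$, they match whenever $g\ge N^{\Omega(1)}$ or $\tau\ge\log^{\Omega(1)}N$, and are within a factor $\bigO(\log\log N)$ otherwise.
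\end{itemize}
For example, when $K$ is polylogarithmic in $N$, queries take constant time in $\bigO(g\log^\epsilon N)$ space and $\bigO(\log\log N)$ time in linear space.
\end{abstract}

\section{Introduction}\label{sec:intro}

How quickly can one read an entry of a matrix that is kept in compressed form? We study this \emph{random access} problem for a 2D string $T\in[0\dd\sigma)^{r\times c}$ given by a 2D straight-line program (SLP), a grammar that builds $T$ from single symbols by horizontal and vertical concatenations~\cite{BKL02}. We write $N=rc$ for the number of cells and $g$ for the size of the grammar. Space is measured in words of $\Theta(\log N)$ bits.

The problem is better understood in one dimension than in two:
\begin{itemize}
\item In 1D, queries take $\bigO(\log N)$ time in $\bigO(g)$ space~\cite{BLR15}, and $\bigO(\log N/\log\log N)$ time in $\bigO(g\log^\epsilon N)$ space~\cite{BCPT15,GJL21}. As a function of $N$ alone, the latter time is optimal in $g\log^{\bigO(1)}N$ space~\cite{VY13}. Duyster and Kociumaka~\cite{DuK26} obtained a finer bound. In terms of the compression ratio
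\[
  K=\max\Big\{1,\ \frac{N\log\sigma}{g\log N}\Big\},
\]
they achieve $\bigO(1+\log_\tau K)$ time in $\bigO(g\tau)$ space. They prove that this is optimal when $\tau\ge\log^\epsilon N$ and $g\ge\log^{2+\epsilon}N$.
\item In 2D, Carfagna et al.~\cite{CMR26} achieved $\bigO(\log N)$ time in $\bigO(g)$ space. The main theorem of De and Kempa~\cite{DeK26} gives $\bigO(\log N/\log\log N)$ time in $\bigO(g\log^{2+\epsilon}N)$ space. Boneh et al.~\cite{BGGG26} obtained the same time in $\bigO(g\log^\epsilon N)$ space, using grammars whose nonterminals may derive rectangles with a hole.
\end{itemize}
None of the 2D query times depends on $K$, although for $K=\bigO(1)$ the uncompressed matrix already gives constant time in $\bigO(g)$ space. It is also not clear that the 1D trade-off should carry over. Each step of a 2D query is a point location problem, and 2D SLPs cannot be balanced without a polynomial increase in size~\cite{BGGG26}. This leads to the following question.

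\begin{center}
\emph{Given the shape, the alphabet, the grammar size, and the available space,\\ what is the best possible time for random access to a 2D string?}
\end{center}

\paragraph{Our Results}

We show that the 1D trade-off can be achieved in every fixed dimension $d$. The result holds for \emph{region grammars} (Section~\ref{sec:grammars}), in which a nonterminal may derive any union of a bounded number of boxes. They include $d$-dimensional SLPs, run-length SLPs (RLSLPs)~\cite{CMR26}, and the SLPs with holes of~\cite{BGGG26}.

\begin{theorem}\label{th:upper}
Fix $d\ge1$. Let $T$ be a $d$-dimensional string with $N$ cells over $[0\dd\sigma)$, where $2\le\sigma\le N$, represented by a region grammar of size at most $g$. For every $\tau\ge2$, there is a data structure of size $\bigO(g\tau)$ that, given a position $x$, returns $T[x]$ in $\bigO(1+\log_\tau K)$ time.
\end{theorem}

\begin{table}[ht]
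\centering
\begin{tabular}{lll}
\toprule
Reference & Space & Query time\\
\midrule
Carfagna et al.~\cite{CMR26} & $\bigO(g)$ & $\bigO(\log N)$\\
De and Kempa~\cite{DeK26} & $\bigO(g\log^{2+\epsilon}N)$ & $\bigO(\log N/\log\log N)$\\
De and Kempa~\cite{DeK26} & $\bigO(g\tau^2\log_\tau^2N)$ & $\bigO(\log_\tau N)$\\
Boneh et al.~\cite{BGGG26} & $\bigO(g\log^{\epsilon}N)$ & $\bigO(\log N/\log\log N)$\\
\midrule
Theorem~\ref{th:upper}, $\tau=2$ & $\bigO(g)$ & $\bigO(1+\log K)$\\
Theorem~\ref{th:upper}, $\tau=\log^\epsilon N$ & $\bigO(g\log^{\epsilon}N)$ & $\bigO(1+\log K/\log\log N)$\\
Theorem~\ref{th:upper}, $\tau=2K^\epsilon$ & $\bigO(gK^\epsilon)$ & $\bigO(1)$\\
\bottomrule
\end{tabular}
\caption{Random access to 2D SLPs. Here $\epsilon>0$ is any constant, and always $K\le N$.}\label{tab}
\end{table}

Theorem~\ref{th:upper} implies all the earlier bounds in Table~\ref{tab}. In the same space, its time is asymptotically smaller than their $\bigO(\log N)$ and $\bigO(\log N/\log\log N)$ whenever $K=N^{o(1)}$. In particular, if $K\le N^{\bigO(1/\log\log N)}$, then \emph{linear} space suffices for the query time of De and Kempa.

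\paragraph{Hardness Results}

The 1D lower bounds of~\cite{VY13,DuK26} apply to strings with a single row. Placing such a row in a larger matrix gives nothing once $g$ exceeds the longest side. For square matrices, this excludes the whole range $K=N^{o(1)}$. We therefore prove a lower bound for each shape.

\begin{theorem}\label{th:lower}
Fix $d\ge1$. Let $n_1\times\dots\times n_d$ be any shape with a sufficiently large number $N$ of cells, and let $2\le\sigma\le N$, $g\le N$, and $\tau\ge2$. Suppose that a deterministic cell-probe data structure uses at most $g\tau$ words of $\Theta(\log N)$ bits and answers random access queries with $t$ probes, for all grammars of size at most $g$ that derive a string of this shape over $[0\dd\sigma)$.
\begin{enumerate}
\item If the grammars are RLSLPs and $g\ge\log N$, then $t=\Omega(1+\log_\tau K)$.
\item If the grammars are SLPs and $g\ge\log^2N$, then $t=\Omega(1+\log_{\tau'}K)$, where $\tau'=\tau\log N/\log g$.
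\end{enumerate}
\end{theorem}

For RLSLPs the optimal time is thus $\Theta(1+\log_\tau K)$, whatever the shape and the fixed dimension. The same holds for SLPs whenever $\log\tau'=\bigO(\log\tau)$, and in particular when $g\ge N^{\Omega(1)}$ or $\tau\ge\log^{\Omega(1)}N$. For SLPs with both $g=N^{o(1)}$ and $\tau=\log^{o(1)}N$, a gap of at most $\bigO(\log\log N)$ remains, and we do not close it.

\paragraph{Related Work}

The closest works are~\cite{DuK26} and~\cite{BGGG26}. From Duyster and Kociumaka we take the plan of the upper bound: make the grammar contracting in the sense of Ganardi~\cite{Gan21}, cut the text and each nonterminal into few small parts, and store the smallest nonterminals explicitly. Balancing a 2D grammar by allowing holes is due to Boneh et al., who build on~\cite{GJL21}. Expanding several levels of a grammar and searching them with fusion trees is as in~\cite{BCPT15,BGGG26}. Our point location structure is related to distance-sensitive point location~\cite{ABE16}, where a query is fast if it is far from all boundaries. We need a different guarantee, which also covers queries on a boundary. The lower bound uses cell sampling~\cite{PTW10,Lar12} and the standard moment estimate for expander walks (see, e.g.,~\cite{Hea08}). One of our two hard families consists of grammars whose lengths are powers of two, a case singled out in~\cite{DuK26}. The lower bound of~\cite{DuK26} also covers randomized queries, which we do not consider.

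\paragraph{Organization of the Paper}

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:contract} constructs contracting region grammars. Section~\ref{sec:local} gives access to a single nonterminal, and Section~\ref{sec:opt} uses it to prove Theorem~\ref{th:upper}. Section~\ref{sec:hardness} proves Theorem~\ref{th:lower}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary unless a base is given. The dimension $d$ is a constant, and $N$ is assumed to exceed a suitable constant. Upper bounds are deterministic and worst-case, on a word RAM with the usual arithmetic and bitwise operations. We measure space and query time, and do not study construction time. The assumption $\sigma\le N$ is harmless, since the at most $\min(g,N)$ symbols that occur can be renamed using a table.

\subsection{Regions and Strings}

A \emph{region} is a finite nonempty subset of $\Z^d$, and its elements are \emph{cells}. A \emph{box} is a region that is a product of $d$ intervals. For a finite set $C\subset\Z$, let $\rank_C(y)=|\{c\in C:c\le y\}|$. A region $R$ has \emph{complexity} at most $\kappa$ if there are sets $C_1,\dots,C_d$ of at most $\kappa$ integers each, called \emph{cuts}, such that whether $x\in R$ depends only on the \emph{rank vector} $(\rank_{C_i}(x_i))_{i=1}^d$.

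A box has complexity $2$. The complexity of a union, intersection, or difference is at most the sum of the complexities. A region of complexity $\kappa$ is a disjoint union of at most $\kappa^d$ boxes. It contains at most $\kappa^{2d}$ inclusion-maximal boxes, because every such box is a product of intervals $[a_i\dd b_i)$ with $a_i,b_i\in C_i$. A region of constant complexity is described by $\bigO(1)$ integers, and membership in it can be tested in $\bigO(1)$ time.

A \emph{piece} is a region with a symbol in each cell, considered up to translation. A \emph{$d$-dimensional string} is a piece whose region is a box.

\subsection{Grammars}\label{sec:grammars}

\begin{definition}[Region grammar]
Fix a constant $\kappa$. A \emph{region grammar} is a finite set of nonterminals. Each nonterminal $A$ derives a piece $\exp(A)$ of complexity at most $\kappa$, by one of three kinds of rule:
\begin{itemize}
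\item \emph{Literal:} $\exp(A)$ is a single cell with a given symbol.
\item \emph{Split:} $\exp(A)$ is the disjoint union of given translates of $\exp(B_1),\dots,\exp(B_k)$, where $2\le k\le\kappa$.
\item \emph{Run:} $\exp(A)$ is a box formed by concatenating $k\ge2$ copies of a box $\exp(B)$ along one axis. Here $k$ is unrestricted.
\end{itemize}
The start nonterminal $S$ derives a string. The \emph{size} of the grammar is its number of nonterminals.
\end{definition}

Hidden constants may depend on $\kappa$, and our transformations may replace $\kappa$ by a larger constant. We write $|A|$ for the number of cells of $\exp(A)$, and assume that every nonterminal is reachable from $S$. Each node of the parse tree of $A$ occupies a region of $\exp(A)$, which its children partition. A node is represented by its nonterminal and a translation. Given a cell of a run, one division finds the child that contains it.

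An \emph{RLSLP} is a region grammar in which all pieces are boxes and all splits are binary, so that each split is a concatenation along an axis. An \emph{SLP} is an RLSLP without runs. For $d=2$ these are the 2D SLPs of~\cite{DeK26}, whose size measure is within a factor of two of ours. A 2D SLP with holes~\cite{BGGG26} becomes a region grammar with $\kappa=4$ once its trivial rules are removed.

\section{Technical Overview}\label{sec:overview}

\subsection{New Upper Bounds}

In a contracting grammar, each nonterminal can be cut into $\bigO(\rho)$ parts that are $\rho$ times smaller, and $T$ can be cut into $\bigO(g)$ parts with at most about $N/g$ cells. A query finds its part of $T$ and then descends through $\bigO(1+\log_\rho K)$ nonterminals. In 1D the parts are intervals, and an evenly spaced table nearly identifies the right one~\cite{DuK26}. In 2D, even a part with many cells can be a thin strip or a thin frame. This causes two difficulties.

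\paragraph{Descending through Nonterminals}

For large $\rho$, fusion trees no longer give a constant-time step, so we amortize the cost of the steps. Our potential is the volume of the largest box that contains the query and lies in the current region. If this volume drops by a factor of at most $\rho^j$, then the next region contains a corner of the query's cell in a grid refined $j$ times. Testing the corners of successively finer cells finds that region in $\bigO(1+j)$ time. The potential never increases, so the costs telescope.

\paragraph{Finding the First Part}

We must also locate the query among $\bigO(g)$ parts, in time independent of $g$. We cover $T$ by blocks of side about $N/g$. For each block, we form the string that records which part contains each cell. These strings have region grammars of total size $\bigO(g)$, so the descent procedure applies to them as well. When the blocks are very small, so are the numbers stored for them. This lets us use a larger fan-out at no cost, and avoids an additive $\log\log N$ in the query time.

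\subsection{New Hardness Results}

A position in a hard string describes a walk through $L$ layers of an expander. The grammar hides one number of $\Omega(\log N)$ bits at each vertex of each layer, either as a pointer or as the length of a run. If two walks agree up to a vertex and then diverge, their outcomes reveal the number at that vertex, given the later layers. We show that every set containing a $2^{-L/4}$ fraction of the walks diverges at a constant fraction of the vertices. If queries were too fast, a small sample of the memory would answer queries about such a set of walks. It would then reveal more information than it can hold.

\section{Contracting Region Grammars}\label{sec:contract}

We use the following theorem about 1D grammars. Letters have positive integer weights. The weight of a word is the total weight of its letters, and the weight of a variable is the weight of the word it derives.

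\begin{theorem}[{Ganardi~\cite[Section~3]{Gan21}}]\label{th:ganardi}
Consider a rooted tree with $m$ edges, each labeled by a weighted letter. There is a straight-line grammar with $\bigO(m)$ variables and right-hand sides of length $\bigO(1)$ such that:
\begin{enumerate}
\item for every non-root node, some variable derives the label of the path from the root to that node;
\item a variable occurring on the right-hand side of a variable $X$ has at most half the weight of $X$.
\end{enumerate}
\end{theorem}

The second condition does not restrict the letters on a right-hand side.

\begin{definition}
A region grammar is \emph{contracting} if, in its parse tree, every node three levels below a node $u$ has at most half as many cells as $u$.
\end{definition}

\begin{lemma}\label{lm:contract}
A string with a region grammar of size $g$ has a contracting region grammar of size $\bigO(g)$.
\end{lemma}
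\begin{proof}
First make all splits binary. This increases the size and the complexity by constant factors. For a split $A$, let $\heavy(A)$ be a child with the larger number of cells, and let $\light(A)$ be the other child.

Form a tree on the nonterminals and a new root. The parent of a split $A$ is $\heavy(A)$, and the parent of every other nonterminal is the root. Label the edge above $A$ by a letter $a_A$. Its weight is $|\light(A)|$ if $A$ is a split, and $|A|$ otherwise. The path from the root to $A$ spells
\[
  \word(A)=a_{A_m}\cdots a_{A_1}a_{A_0},
\]
where $A_0=A$, $A_{i+1}=\heavy(A_i)$, and $A_m$ is a literal or a run.

Following heavy children in the parse tree of $A$ gives nested regions $R_0\supset\dots\supset R_m$. Put $R_{m+1}=\emptyset$. To the factor $a_{A_j}\cdots a_{A_i}$, where $i\le j$, assign the restriction of $\exp(A)$ to $R_i\setminus R_{j+1}$. Up to translation, this piece is determined by $A_i$ and $j-i$, and hence by the factor. It has constant complexity, and its number of cells is the weight of the factor. Cutting a factor into shorter factors partitions its piece into translates of their pieces. The piece of $\word(A)$ is $\exp(A)$.

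Let $H$ be the grammar from Theorem~\ref{th:ganardi} for this tree. Replace each variable that derives at most one letter by its expansion, and delete the variables not needed to derive any $\word(A)$. Every remaining variable derives a factor of some $\word(A)$, so it has a piece. Let $s(A)$ be a symbol of $H$ that derives $\word(A)$. The new grammar has start nonterminal $s(S)$ and is defined as follows:
\begin{itemize}
\item A variable of $H$ is a split into the symbols of its right-hand side.
\item If $A$ is a literal, then $a_A$ is the same literal. If $A$ is a run of $B$, then $a_A$ is the same run of $s(B)$.
\item If $A$ is a split, then $a_A$ is another name for $s(\light(A))$, which has the same piece and is covered by the first two cases.
\end{itemize}
This is a region grammar of size $\bigO(g)$ for the same string.

Call a child \emph{big} if it has more than half the cells of its parent. A literal is never big, and a run has no big child. By Theorem~\ref{th:ganardi}, a big child of a variable is a letter. It is therefore a run, or a name for a variable $s(C)$. Every letter $a_A$ of $\word(C)$ for which $A$ is a split has weight at most $|A|/2\le|C|/2$. So a big child of $s(C)$ must be a run. Hence no downward path enters big children three times in a row, and the grammar is contracting.
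\end{proof}

\begin{definition}[Parts]
Let $A$ be a nonterminal and $\theta\ge1$. Start at the root of the parse tree of $A$. Repeatedly expand every split with more than $\theta$ cells, and every run whose children have more than $\theta$ cells each. The nodes that are reached but not expanded form the set $\parts(A,\theta)$.
\end{definition}

The parts partition $\exp(A)$. Each part either has at most $\theta$ cells, or is a run whose children have at most $\theta$ cells. Thus, from the part containing a given cell, we reach in $\bigO(1)$ time a node with at most $\theta$ cells that contains it. The next lemma is the analogue of a counting argument in~\cite{DuK26}.

\begin{lemma}\label{lm:parts}
In a contracting region grammar, $|\parts(A,\theta)|=\bigO(1+|A|/\theta)$.
\end{lemma}
\begin{proof}
For $j\ge0$, consider the nodes whose number of cells is in $(2^j\theta,2^{j+1}\theta]$. A root-to-leaf path contains at most three of them, so they cover each cell at most three times. There are therefore at most $3|A|/(2^j\theta)$ such nodes. Summing over $j$, at most $6|A|/\theta$ nodes have more than $\theta$ cells. Every part is the root, one of these nodes, or a child of one of these nodes that is a split. A split has $\bigO(1)$ children.
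\end{proof}

\section{Random Access to a Nonterminal}\label{sec:local}

In this section, $V\ge4$ is an upper bound on the number of cells of the represented string. We will use the result with two different values of $V$, so we count space in \emph{fields} of $\Theta(\log V)$ bits. A RAM with word size $\Omega(\log V)$ simulates a RAM whose words are fields with constant overhead.

\subsection{Preliminaries}

\begin{definition}[Box potential]
For a region $R$ and a cell $x\in R$, let
\[
  \Phi(R,x)=\max\{|B|: B\text{ is a box and }x\in B\subseteq R\}.
\]
\end{definition}

The potential is invariant under translation. If $x\in R'\subseteq R$, then $1\le\Phi(R',x)\le\Phi(R,x)\le|R|$.

\begin{lemma}[Locator]\label{lm:locator}
Let $\rho\in[2\dd V]$. Suppose that a region $R\subseteq[0\dd V)^d$ is partitioned into $\bigO(\rho)$ regions, and that $R$ and all these regions have constant complexity. There is a structure of $\bigO(\rho^{d+3})$ fields that, given $x\in R$, finds the region $R'$ of the partition containing $x$ in time
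\[
  \bigO\Big(1+\log_\rho\frac{\Phi(R,x)}{\Phi(R',x)}\Big).
\]
If $\rho\le\log V$, the time is $\bigO(1)$.
\end{lemma}
\begin{proof}
Let $C_i\subseteq[0\dd V]$ consist of the cuts on axis $i$ of all regions of the partition, so $|C_i|=\bigO(\rho)$. The rank vector of a cell of $R$ with respect to $C_1,\dots,C_d$ determines its region. We store this map in a table of $\bigO(\rho^d)$ fields, together with descriptions of the regions.

If $\rho\le\log V$, we store each $C_i$ in a fusion tree~\cite{FW93}. It takes $\bigO(\rho)$ fields and computes ranks in $\bigO(1+\log\rho/\log\log V)=\bigO(1)$ time, which proves the claim. Assume from now on that $\rho>\log V$.

\emph{Interval trees.} For each maximal box $B$ of $R$ and each axis $i$, define a tree of intervals. Its root, at level $0$, is the projection $I$ of $B$ on axis $i$. An interval of length $m$ is divided into at most $\rho$ consecutive intervals of length $\lceil m/\rho\rceil$, the last of which may be shorter. (A singleton is its own only child.) Intervals at level $j$ have length at most $\lceil|I|/\rho^j\rceil$.

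With each stored interval we keep the ranks in $C_i$ of its first and last elements. We store the root, and we store the children of a stored interval only if its two ranks differ. This happens for at most $|C_i|$ intervals per level, and on $\bigO(\log V)$ levels. The $\bigO(1)$ trees therefore take $\bigO(\rho^2\log V)=\bigO(\rho^3)$ fields. Given $x_i\in I$, we can list the intervals containing $x_i$ at levels $0,1,2,\dots$, with the ranks of their ends, in $\bigO(1)$ time per level. Indeed, the ends are computed arithmetically, and once the two ranks agree they are the same on all later levels.

\emph{Query.} We proceed in rounds $j=0,1,2,\dots$. In round $j$, for each maximal box $B$ of $R$ containing $x$, let $B_j\subseteq B$ be the product of the $d$ level-$j$ intervals containing the coordinates of $x$. We know the rank vectors of the at most $2^d$ corner cells of $B_j$. We look up the region of each corner, and stop if it contains $x$. A round takes $\bigO(1)$ time, and any returned answer is correct.

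\emph{Number of rounds.} Let $B'$ be a box with $x\in B'\subseteq R'$ and $|B'|=\Phi(R',x)$. Let $B\supseteq B'$ be a maximal box of $R$, and suppose that $\rho^j\ge\Phi(R,x)/\Phi(R',x)$. Fix an axis, and let $I$, $I'$, $J$ be the projections of $B$, $B'$, $B_j$ on it. Then
\[
  \frac{|I|}{|I'|}\le\frac{|B|}{|B'|}\le\rho^j,
  \qquad\text{so}\qquad |J|\le\lceil|I|/\rho^j\rceil\le|I'|.
\]
The intervals $I'$ and $J$ intersect, and $I'$ is too long to lie strictly between the ends of $J$. Hence $I'$ contains an end of $J$. This holds on every axis, so $B'$ contains a corner of $B_j$. That corner lies in $R'$, and the query stops by round $j$.
\end{proof}

\subsection{The Data Structure}

\paragraph{Definitions}

Consider a contracting region grammar of size $g$ for a string with at most $V$ cells over $[0\dd\sigma)$, where $2\le\sigma\le V$. Every nonterminal occurs in the string, so we may place its piece inside $[0\dd V)^d$. Given $\tau\in[2,V]$, put
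\[
  b=\log_\sigma V\ge1,\qquad \rho=\max\{2,\lfloor\tau^{1/(d+3)}\rfloor\}.
\]
Then $\rho^{d+3}=\bigO(\tau)$ and $\log\rho=\Theta(\log\tau)$.

\paragraph{Components}

For each nonterminal $A$ we store:
\begin{enumerate}
\item Its rule, its region, and $|A|$, in $\bigO(1)$ fields.
\item If $|A|\le b$, the symbols of $\exp(A)$. We divide its region into $\bigO(1)$ boxes and list the cells of each box in lexicographic order. This takes $|A|\lceil\log\sigma\rceil\le2\log V$ bits.
\item If $|A|>b$, the set $\parts(A,\max\{1,|A|/\rho\})$ and a locator for it. By Lemma~\ref{lm:parts} there are $\bigO(\rho)$ parts, so by Lemma~\ref{lm:locator} this takes $\bigO(\tau)$ fields.
\end{enumerate}
Altogether these are $\bigO(g\tau)$ fields.

\subsection{Implementation of Queries}

\begin{proposition}\label{pr:local}
Consider a contracting region grammar of size $g$ for a string with at most $V$ cells over $[0\dd\sigma)$, where $2\le\sigma\le V$. For every $\tau\ge2$, there is a structure of $\bigO(g\tau\log V)$ bits that returns the symbol in any given cell of any given nonterminal $A$ in time
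\[
  \bigO\big(1+\log_\tau\lceil|A|/\log_\sigma V\rceil\big).
\]
\end{proposition}
\begin{proof}
We may assume $\tau\le V$, since the bound is already constant for $\tau=V$. While the current nonterminal $B$ has more than $b$ cells, we use its locator to find the part containing the query cell. From that part we move to a node with at most $\max\{1,|B|/\rho\}$ cells, and translate the query cell accordingly. Once $|B|\le b$, we read the stored symbol in $\bigO(1)$ time. The number of iterations is $m\le1+\log_\rho\lceil|A|/b\rceil$.

If $\rho\le\log V$, each iteration takes $\bigO(1)$ time. Otherwise, let $x$ be the query cell, and let $R_0\supseteq\dots\supseteq R_m$ be the regions of the visited nodes, all in the coordinates of $A$. The part found in iteration $i$ contains $R_i$, so its potential at $x$ is at least $\Phi(R_i,x)$. By Lemma~\ref{lm:locator}, the iterations take time
\[
  \bigO\Big(m+\sum_{i=1}^m\log_\rho\frac{\Phi(R_{i-1},x)}{\Phi(R_i,x)}\Big)=\bigO(m+\log_\rho|A|).
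\]
Here $b\le\log V<\rho$, so $\log_\rho|A|\le1+\log_\rho\lceil|A|/b\rceil$.
\end{proof}

\section{Random Access in Optimal Time}\label{sec:opt}

Let $T$, $N$, $g$, $\sigma$, and $\tau$ be as in Theorem~\ref{th:upper}. By Lemma~\ref{lm:contract}, $T$ has a contracting region grammar $G$ of size $\bigO(g)$. Let $S$ be its start nonterminal, and put $\theta=\lceil N/g\rceil$. Note that
\begin{equation}\label{eq:theta}
  \theta\le K\log_\sigma N+1.
\end{equation}

\subsection{Preliminaries}

We refine $\parts(S,\theta)$ into \emph{tiles} with at most $\theta$ cells. A part with at most $\theta$ cells is a tile. Any other part is a run whose children have some number $q\le\theta$ of cells. We divide it into groups of $\lfloor\theta/q\rfloor$ consecutive children, the last group possibly smaller, and each group is a tile. Every group but the last has more than $\theta/2$ cells. By Lemma~\ref{lm:parts}, there are $\bigO(1+N/\theta)=\bigO(g)$ tiles.

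Next, divide each axis of $T$ into intervals of length $\theta$, the last possibly shorter. Products of these intervals are \emph{blocks}. For a block $\Gamma$, let $m_\Gamma$ be the number of tiles that meet it, and number these tiles from $0$ to $m_\Gamma-1$.

\begin{definition}[Tile string]
The \emph{tile string} $T_\Gamma$ assigns to each cell of $\Gamma$ the number of the tile that contains it.
\end{definition}

\begin{lemma}\label{lm:tiles}
We have $\sum_\Gamma m_\Gamma=\bigO(g)$. Each $T_\Gamma$ has a contracting region grammar of size $\bigO(m_\Gamma)$.
\end{lemma}
\begin{proof}
A tile is a union of $\bigO(1)$ boxes with at most $\theta$ cells. All sides of such a box are at most $\theta$, so it meets at most $2^d$ blocks. This proves the first claim.

Take the parse tree of $S$, truncated at $\parts(S,\theta)$. Below each part that was divided, attach its tiles as children. Only runs can have unbounded degree in this tree. Replace each of them by a binary tree on its children, taken in order, so that the new nodes are boxes. We obtain a tree of bounded degree whose leaves are the tiles. Every node has constant complexity, and every internal node is the disjoint union of its children.

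Now intersect all nodes with $\Gamma$, delete those that become empty, and suppress the nodes with one child. The resulting tree has $m_\Gamma$ leaves and fewer than $2m_\Gamma$ nodes, still of constant complexity. Make each internal node a split. On a leaf, $T_\Gamma$ is constant. The leaf is a disjoint union of $\bigO(1)$ boxes, and a constant box is derived by one literal and at most $d$ runs. This gives a region grammar of size $\bigO(m_\Gamma)$ for $T_\Gamma$, to which we apply Lemma~\ref{lm:contract}.
\end{proof}

\begin{lemma}\label{lm:tile-access}
For every block $\Gamma$, there is a structure of $\bigO(m_\Gamma\tau)$ words that gives random access to $T_\Gamma$ in $\bigO(1+\log_\tau K)$ time.
\end{lemma}
\begin{proof}
The string $T_\Gamma$ has at most $\min\{N,\theta^d\}$ cells, and $m_\Gamma$ is at most its number of cells. We apply Proposition~\ref{pr:local} to the grammar from Lemma~\ref{lm:tiles}, with alphabet $[0\dd V)$ and with $V$ chosen as follows.
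\begin{itemize}
\item If $\theta>\log^2N$, take $V=N$ and the given $\tau$. The space is $\bigO(m_\Gamma\tau)$ words, and the time is $\bigO(1+\log_\tau\theta)$. By~\eqref{eq:theta}, $\log^2N<K\log N+1$, so $\log N<K+1$. Using~\eqref{eq:theta} again gives $\theta=\bigO(K^2)$, as needed.
\item If $\theta\le\log^2N$, take $V=\lceil\log^{2d}N\rceil$ and use $\sqrt{\log N}$ in place of $\tau$. The space is $\bigO(m_\Gamma\sqrt{\log N}\log\log N)$ bits, which is $\bigO(m_\Gamma)$ words. The time is $\bigO(1+\log V/\log\log N)=\bigO(1)$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Data Structure}

\paragraph{Components}

We store:
\begin{enumerate}
\item The structure of Proposition~\ref{pr:local} for $G$, with $V=N$.
\item For each block $\Gamma$, the structure of Lemma~\ref{lm:tile-access}, and an array that gives, for each of its $m_\Gamma$ tiles, the node of $\parts(S,\theta)$ containing the tile.
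\item A $d$-dimensional array with one pointer per block, leading to the data of that block.
\end{enumerate}
Every block meets a tile, so there are at most $\sum_\Gamma m_\Gamma$ blocks. By Lemma~\ref{lm:tiles}, the total space is $\bigO(g\tau)$ words.

\subsection{Implementation of Queries}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Given $x$, we find its block $\Gamma$ with $d$ divisions. We read the number of its tile from $T_\Gamma$ in $\bigO(1+\log_\tau K)$ time. This gives the node of $\parts(S,\theta)$ containing $x$, and in $\bigO(1)$ further time a node with at most $\theta$ cells containing $x$. By Proposition~\ref{pr:local}, reading the symbol from that node takes $\bigO(1+\log_\tau\lceil\theta/\log_\sigma N\rceil)$ time. By~\eqref{eq:theta}, this is $\bigO(1+\log_\tau K)$.
\end{proof}

\section{Hardness of Random Access for Every Shape}\label{sec:hardness}

In the cell-probe model, the input is stored in $M$ words of $w$ bits. A fixed deterministic algorithm answers each query by adaptively reading at most $t$ of them.

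\subsection{Problem Definition}

We use the following expanders~\cite[Construction~8.1 and Theorem~8.2]{HLW06}. For every perfect square $W$, there are eight permutations of $[0\dd W)$ whose average permutation matrix is within $5\sqrt2/8<1$ of $J$ in spectral norm. Here $J$ is the matrix with all entries $1/W$. Take all compositions of a sufficiently large fixed length. We obtain a constant $D$, which is a power of $8$, and permutations $\varphi_0,\dots,\varphi_{D-1}$ whose average matrix $\Lambda$ satisfies $\|\Lambda-J\|\le1/32$.

Let $L\ge8$, let $W$ be a power of four, and let $\pi_0,\dots,\pi_{L-1}$ be permutations of $[0\dd W)$. A \emph{walk} $\omega$ consists of a start $v_0\in[0\dd W)$ and $L$ steps $(b_j,e_j)\in\{0,1\}\times[0\dd D)$, for $j\in[0\dd L)$. Its vertices are given by
\[
  v_{j+1}=\varphi_{e_j}(\pi_j^{b_j}(v_j)),
\]
where $\pi_j^0$ is the identity.

\begin{definition}[Good code]
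Let $Z\ge(2D)^{8L}$ and $\eta=2^{-L/4}$. A map $C$ from $[0\dd Z)$ to words of length $\ell$ is \emph{good} if, whenever symbols are prescribed on at least $\eta\ell$ positions, at most $Z^{1/8}$ values $a$ have a word $C(a)$ that agrees with all of them.
\end{definition}

\begin{definition}[Walk problems]
Fix a good code $C$. The input is a table $z\colon[0\dd L)\times[0\dd W)\to[0\dd Z)$, which gives each walk a \emph{label} in one of two ways:
\begin{itemize}
\item \emph{Permutation problem:} $Z=W$, each $z(j,\cdot)$ is a permutation, and $\pi_j=z(j,\cdot)$. The label is $v_L$.
\item \emph{Shift problem:} $z$ is arbitrary, and every $\pi_j$ is the identity. The label is $\sum_jb_j\,z(j,v_j)\bmod Z$.
\end{itemize}
A query is a walk $\omega$ and a position $y\in[0\dd\ell)$. Its answer is $C(a)[y]$, where $a$ is the label of $\omega$.
\end{definition}

\subsection{Hardness of the Walk Problems}

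A set $Q$ of walks \emph{forks} at $(j,v)$ if it contains two walks that have the same start and the same first $j$ steps, have $v_j=v$, and differ in $b_j$.

\begin{lemma}\label{lm:fork}
For any $\pi_0,\dots,\pi_{L-1}$, a set $Q$ that contains at least an $\eta$ fraction of all walks forks at $WL/4$ or more pairs.
\end{lemma}
\begin{proof}
Let $F$ be the set of these pairs. Draw a uniformly random walk, and let $f$ be the number of indices $j$ with $(j,v_j)\in F$.

Call a prefix of the walk \emph{alive} if it extends to a member of $Q$. Let $X_j=0$ if the prefix with $j$ steps is not alive. Otherwise let $X_j=2^k$, where $k$ counts the indices $i<j$ with $(i,v_i)\notin F$. If $(j,v_j)\in F$, then $X_{j+1}\le X_j$. If not, then at most one value of $b_j$ keeps the prefix alive. In both cases, the expectation of $X_{j+1}$ given the prefix is at most $X_j$. Hence $\E[\mathbf 1_Q\,2^{L-f}]=\E[X_L]\le1$, and the Cauchy--Schwarz inequality gives
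\begin{equation}\label{eq:cs}
  2^{-L/2}\le\Pr[Q]^2\le\E[\mathbf 1_Q\,2^{-f}]\cdot\E[2^f]\le2^{-L}\,\E[2^f].
\end{equation}

We now bound $\E[2^f]$. Let $\mu_j$ be the fraction of vertices $v$ with $(j,v)\in F$. Let $\Delta_j$ be the diagonal matrix with entry $\sqrt2$ at these vertices and $1$ elsewhere. Let $u$ be the vector with all entries $1/\sqrt W$, so that $J=uu^\top$ and $\|\Delta_ju\|^2=1+\mu_j$. Step $j$ has transition matrix $P_j=\Lambda(I+\Pi_j)/2$, where $\Pi_j$ is the matrix of $\pi_j$. Since $P_j-J=(\Lambda-J)(I+\Pi_j)/2$ has norm at most $1/32$,
\[
  \|\Delta_{j+1}P_j\Delta_j\|\le\sqrt{(1+\mu_{j+1})(1+\mu_j)}+\tfrac1{16}\le\tfrac{17}{16}\sqrt{(1+\mu_{j+1})(1+\mu_j)}.
\]
Therefore
\begin{align*}
  \E[2^f]&=(\Delta_{L-1}u)^\top(\Delta_{L-1}P_{L-2}\Delta_{L-2})\cdots(\Delta_1P_0\Delta_0)(\Delta_0u)\\
  &\le\big(\tfrac{17}{16}\big)^L\prod_{j}(1+\mu_j)\le\mathrm{e}^{L/16+|F|/W}.
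\end{align*}
Together with~\eqref{eq:cs}, this gives $|F|/W\ge(\frac{\ln2}{2}-\frac1{16})L\ge L/4$.
\end{proof}

\begin{proposition}\label{pr:walk}
Consider a structure for either walk problem with $M$ words of $w$ bits and $t\ge1$ probes. If $\log Z=\Omega(w+\log M)$, then
\[
  t=\Omega\Big(\frac{L}{\log(2+M/(WL))}\Big).
\]
\end{proposition}
\begin{proof}
Put $w'=w+\lceil\log M\rceil$. Choose a constant $\gamma>0$ with $\gamma w'\le\frac1{32}\log Z$, and let $s=\lfloor\gamma WL\rfloor$. If $s<2t$, then $3t>\gamma L$ and we are done. So assume $s\ge2t$. A set of memory words \emph{resolves} a query if it contains every word that the query reads.

We claim that, for some table $z$, no set of $\min\{s,M\}$ words resolves a $2\eta$ fraction of the queries. The proposition follows from this claim. Indeed, the claim forces $s<M$, and a random set of $s$ words resolves any given query with probability at least $(s/(2M))^t$. Thus $(s/(2M))^t<2\eta$, that is, $t\log(2M/s)>L/4-1\ge L/8$. Finally, $s=\Theta(WL)$.

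Suppose that the claim fails. We show how to encode every table $z$ in too few bits.

\emph{Encoding.} Choose a set of $\min\{s,M\}$ words that resolves at least a $2\eta$ fraction of the queries. Let $Q$ be the set of walks $\omega$ for which at least $\eta\ell$ queries $(\omega,y)$ are resolved. Then $Q$ contains at least an $\eta$ fraction of the walks. For $\omega\in Q$, the \emph{list} of $\omega$ consists of the values $a$, in increasing order, for which $C(a)$ agrees with the answers to these resolved queries. It contains the label of $\omega$ and has at most $Z^{1/8}$ elements.

By Lemma~\ref{lm:fork}, we can select $k=\lceil WL/4\rceil$ pairs $(j,v)$ at which $Q$ forks. For each, choose witnessing walks $\omega$ and $\omega'$, with $b_j=0$ and $b_j=1$ respectively. Form a \emph{record} consisting of $j$, the common start, the steps of both walks, and the indices of both labels in their lists. These $k$ records are distinct, and the number of possible records is at most
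\[
  LW(2D)^{2L}Z^{1/4}\le WL\sqrt Z.
\]
The encoding has three components:
\begin{enumerate}
\item the addresses and contents of the chosen words, with at most $2^{sw'}$ possibilities;
\item the unordered set of records, with at most $(3WL\sqrt Z/k)^k\le(12\sqrt Z)^k$ possibilities;
\item the entries $z(j,v)$ at the other $WL-k$ pairs, ordered by decreasing $j$ and then by $v$.
\end{enumerate}

\emph{Decoding.} By simulating all queries on the first component, we recover $Q$ and all the lists. So we know the labels of the walks in the records. We recover $z(j,\cdot)$ for $j=L-1,\dots,0$. Suppose that the layers after $j$ are known, and consider a record for layer $j$.
\begin{itemize}
\item In the permutation problem, we undo the later steps of each walk, starting from its label, and then undo its permutation $\varphi_{e_j}$. This gives $v$ for $\omega$, and $\pi_j(v)=z(j,v)$ for $\omega'$.
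\item In the shift problem, the vertices of the walks do not depend on $z$, so $v$ is known. Modulo $Z$, the label of $\omega'$ minus the label of $\omega$ equals $z(j,v)$ plus known terms from the later layers.
\end{itemize}
Thus the records reveal the selected pairs of layer $j$ and their entries. The third component supplies the rest of the layer.

\emph{Counting.} Since $W!\ge(W/3)^W$, either problem has at least $(Z/3)^{WL}$ tables. Hence
\[
  (Z/3)^{WL}\le2^{sw'}(12\sqrt Z)^kZ^{WL-k}.
\]
Using $WL\le4k$ and $Z\ge2^{64}$, we obtain
\[
  2^{sw'}\ge(\sqrt Z/972)^k\ge Z^{k/4}\ge Z^{WL/16}.
\]
This contradicts $sw'\le\frac1{32}WL\log Z$.
\end{proof}

\subsection{Reductions to Random Access}

Fix the parameters and the data structure of Theorem~\ref{th:lower}. The two constant binary strings are valid inputs, so $t\ge1$. Since $K\le N$, we may therefore assume $\tau\le N$. The structure then has $M=\lfloor g\tau\rfloor\le N^2$ words, and Proposition~\ref{pr:walk} applies whenever $Z=N^{\Omega(1)}$.

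In each reduction, we map a table $z$ to a grammar of size at most $g$. The answer to a query $(\omega,y)$ will be the symbol at a position that does not depend on $z$. It suffices to build a string that fits inside the required shape, because we can pad it with at most $d$ all-zero boxes. The padding costs $\bigO(1)$ rules in an RLSLP and $\bigO(\log N)$ rules in an SLP.

\begin{proposition}[Large grammars]\label{pr:large}
If $g\ge N^{1/(2d)}$, then $t=\Omega(\log_\tau K)$, even for SLPs.
\end{proposition}
\begin{proof}
We reduce from the permutation problem. Let $L=\lfloor\alpha\log K\rfloor$ for a small constant $\alpha>0$. If $L<8$, then $K=\bigO(1)$ and the claim is trivial. Otherwise $K=N/(g\log_\sigma N)$, and for small enough $\alpha$,
\begin{equation}\label{eq:L}
  (2D)^{8L}\le N^{1/(3d)}\qquad\text{and}\qquad2^{d+2}(4D)^L\le K.
\end{equation}
Let $Z=W$ be the largest power of four with $\beta WL\le g$, for a large constant $\beta$. Then $WL=\Theta(g)$ and $W\ge N^{1/(3d)}\ge(2D)^{8L}$.

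\emph{The code.} Let $\sigma'=\min\{\sigma,W\}$, and let $h$ be the largest power of two with $(\sigma')^h\le W$. Then $1\le h\le\log_\sigma N$ and $(\sigma')^{4h}>W^2$. Put $\ell=4h2^L$ and $q=\lfloor W^{1/16}\rfloor$. Draw $W/2^L$ independent uniform words $c_0,c_1,\dots$ from $[0\dd\sigma')^\ell$. The probability that some $q+1$ of them agree on some $4h$ positions is at most
\[
  \ell^{4h}\,W^{q+1}(\sigma')^{-4hq}\le\ell^{4h}\,W^{1-q}<1,
\]
because $\ell^{4h}=2^{\bigO(\log^2N)}$ and $q=N^{\Omega(1)}$. Fix words for which this does not happen, and let $C(a)=c_{\lfloor a/2^L\rfloor}$. This code is good, since $\eta\ell\ge4h$ and $q2^L\le W^{1/8}$.

\emph{The 1D grammar.} With products denoting concatenation in a fixed order, define
\[
  X_{L,v}=C(v),\qquad X_{j,v}=\prod_{(b,e)}X_{j+1,\,\varphi_e(\pi_j^b(v))},\qquad X=\prod_vX_{0,v}.
\]
The string $X$ lists the answers to all queries in an order independent of $z$. To derive it, first create all strings over $[0\dd\sigma')$ of lengths $1,2,4,\dots,h$, using at most $2W$ rules. The $W/2^L$ words $c_i$ then need at most $4W$ more rules. The displayed products need $\bigO(WL)$ rules. We implement every concatenation by a complete binary tree, so each non-literal rule joins two strings of equal length.

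\emph{Folding.} The length of $X$ is a power of two, say $2^m$. By~\eqref{eq:L},
\[
  2^m=4Wh(4D)^L\le4(4D)^LN/K\le N/2^d.
\]
Thus $m\le\sum_i\lfloor\log n_i\rfloor$, and we can choose axes $i_1,\dots,i_m$ so that each axis $i$ is chosen at most $\lfloor\log n_i\rfloor$ times. Reinterpret every rule that produces length $2^k$ as a concatenation along axis $i_k$. Nonterminals of equal length get equal shapes, so this is a valid SLP. Its string fits inside the required shape, and it is a rearrangement of $X$ that does not depend on $z$.

After padding, the size is $\bigO(WL+\log N)=\bigO(WL)$, which is at most $g$ for large enough $\beta$. Since $M/(WL)=\bigO(\tau)$, Proposition~\ref{pr:walk} gives $t=\Omega(L/\log\tau)$.
\end{proof}

\begin{proposition}[Small grammars]\label{pr:small}
Let $g<N^{1/(2d)}$. For RLSLPs with $g\ge\log N$, we have $t=\Omega(\log_\tau N)$. For SLPs with $g\ge\log^2N$, we have $t=\Omega(\log_{\tau'}N)$, where $\tau'=\tau\log N/\log g$.
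\end{proposition}
\begin{proof}
We reduce from the shift problem. Let $L=\lfloor\alpha\log N\rfloor$ and $Z=(2D)^{8L}$, where the constant $\alpha>0$ is small enough that $Z\le N^{1/(4d)}$. We will choose $W\le g$ below.

\emph{The code.} We use the Rudin--Shapiro words~\cite{Rud59}. They are the $\pm1$ words defined by
\[
  U_0=U'_0=(1),\qquad U_{k+1}=U_kU'_k,\qquad U'_{k+1}=U_k(-U'_k).
\]
View them as coefficient sequences of polynomials. By the parallelogram law and induction, $|U_k(\zeta)|^2+|U'_k(\zeta)|^2=2^{k+1}$ whenever $|\zeta|=1$. Let $U=U_{\log Z}$ and $C(a)[y]=U[(a+y)\bmod Z]$, so that $\ell=Z$.

Up to the order of its columns, the matrix with columns $C(a)$ is circulant. Its singular values are the values $|U(\zeta)|$ at the $Z$th roots of unity, so its norm is at most $\sqrt{2Z}$. Suppose that $q$ columns agree on $\eta Z$ or more positions. Their sum has squared norm at least $q^2\eta Z$ and at most $2Zq$. Hence $q\le2/\eta\le Z^{1/8}$, and the code is good. From now on we write $U$ over the alphabet $\{0,1\}$. The recurrence, together with its negation, gives $U$ an SLP of size $\bigO(L)$.

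\emph{The string.} Define
\[
  X_{L,v}=U^{L+1},\qquad
  X_{j,v}=\prod_{(b,e)}\Big(\zero^{Z-b\,z(j,v)}\;X_{j+1,\varphi_e(v)}\;\zero^{b\,z(j,v)}\Big),\qquad
  X=\prod_vX_{0,v}.
\]
The length $\lambda_j$ of $X_{j,v}$ depends only on $j$. It satisfies $\lambda_j=2D(\lambda_{j+1}+Z)$, so $\lambda_j+2Z\le2D(\lambda_{j+1}+2Z)$. It follows that
\[
  |X|\le W(2D)^L(L+3)Z\le(L+3)N^{25/(32d)}\le N^{1/d}.
\]
We can therefore place $X$ along the longest axis.

A walk $\omega$ selects a copy of $U^{L+1}$ in $X$. This copy starts at position $p(\omega)-a$, where $p(\omega)$ does not depend on $z$ and $a=\sum_jb_jz(j,v_j)\le LZ$. For $y\in[0\dd Z)$, position $p(\omega)+y$ lies in this copy and holds $U[(a+y)\bmod Z]$. This is the answer to $(\omega,y)$.

\emph{Size as an RLSLP.} Each $X_{j,v}$ needs $\bigO(1)$ rules. With padding, the size is at most $\beta WL$, for a constant $\beta\ge1$ independent of $\alpha$. Take $\alpha\le1/\beta$, so that $\beta L\le g$, and let $W$ be the largest power of four with $\beta WL\le g$. Then $M/(WL)=\bigO(\tau)$, and Proposition~\ref{pr:walk} gives the first claim.

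\emph{Size as an SLP.} We build the runs of zeros digit by digit, as is usual for addition chains (see, e.g.,~\cite{Yao76}). Let $B=\lceil\sqrt g\,\rceil$. Create nonterminals for $\zero^{kB^i}$, where $1\le k<B$ and $0\le i\le\log_BZ$. Since $\log N\le\sqrt g$, these and the padding take $\bigO(\sqrt g\log N/\log g+\log N)=o(g)$ rules. Every run of at most $Z$ zeros is a concatenation of $\bigO(\log N/\log g)$ of them. The total size is thus at most $\beta'WL\log N/\log g+o(g)$, for a constant $\beta'\ge1$.

Let $W$ be the largest power of four for which the first term is at most $g/2$. It exists because $L\log N/\log g=o(g)$. Then $WL=\Theta(g\log g/\log N)$ and $M/(WL)=\bigO(\tau')$. Proposition~\ref{pr:walk} gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
We have $t\ge1$, $K\le N$, and $\tau'\ge\tau$, and every SLP is an RLSLP. Both claims thus follow from Proposition~\ref{pr:large} if $g\ge N^{1/(2d)}$, and from Proposition~\ref{pr:small} otherwise.
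\end{proof}

\end{document}
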